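# Formal connections and the space of paths: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** This note revisits the two theorems that Kapranov [Ka] names as the main results of his work on free Lie algebroids. Throughout, $k$ is a field of characteristic $0$. References to [Ka] follow the arXiv version.

One of them, [Ka, Theorem 4.4.3], classifies connections on the formal disk by representations of the commutator subalgebra of a free Lie algebra. We prove it in full, using one conjugation and one induction on the order of vanishing.

The only earlier proof we know is the original one. It constructs a free Lie algebroid, dualizes its enveloping bialgebroid to obtain a formal groupoid, and induces representations along a bitorsor. We need none of these objects. We also use no Poincaré–Birkhoff–Witt theorem and no structure theory of free Lie algebras.

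**(0.2)** The other result, [Ka, Theorem 7.3.5], asserts that certain formal neighborhoods in Kontsevich's spaces of stable maps admit morphisms to the formal path groupoid, compatible with endpoints and composition. **This statement is false.** We show that no such morphisms exist for $X=\mathbb P^1\times\mathbb P^1$ (Theorem 3.1.1).

We then prove a corrected version (Theorem 4.1.3). It is weaker than the original assertion, because it requires an extra datum, such as a point on each tail of the curve. Its proof is a fixed point argument, which avoids the classification of natural differential operators used in [Ka].

**(0.3)** Several of the ideas are borrowed. The functor of restriction to the origin is Kapranov's. The operator $\sum x_i\nabla_i$ is that of the Fock–Schwinger, or radial, gauge. The series (1.2.1) is the known expansion of a potential in that gauge, see Shifman [Sh]. Deriving such expansions by conjugation is also familiar in physics, see [Bu, §A.2.4].

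The closest results outside [Ka] describe radial potentials by curvatures subject to the Bianchi identity. See the account of the Durand–Mendel theorem in [Xa, §3], and [FG, Ch. 8] for the Riemannian analog. Here we perform the conjugation in the free Lie algebra itself, so that no identities have to be checked.

The correction in §4 adapts Deligne's canonical de Rham path on a punctured rational curve [De, §12], together with Chen's power series connections [C], to families of nodal curves.

**(0.4)** Section 1 contains the classification of connections and is independent of the rest. Section 2 recalls the definitions needed for the second theorem. The counterexample is in §3 and the corrected statement in §4.

## 1. Formal classification of connections

**(1.1) The restriction functor.** Let $\mathcal O=k[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$. An object of $\operatorname{Bun}_\nabla(\mathfrak D_n)$ is a free $\mathcal O$-module $E$ of finite rank with $k$-linear operators $\nabla_1,\dots,\nabla_n$ such that $[\nabla_i,f]=\partial_if$ for $f\in\mathcal O$. Morphisms are $\mathcal O$-linear maps commuting with the $\nabla_i$. Flatness is not assumed.

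Let $L$ be the free Lie algebra on $Z_1,\dots,Z_n$, and let $\mathfrak p=\operatorname{FL}_{\ge2}(k^n)$ be its part of degree $\ge 2$. Substituting $\nabla_i$ for $Z_i$ defines an action $w\mapsto w(\nabla)$ of $L$ on $E$, and
$$[w(\nabla),f]=w(\partial)(f).$$
The $\partial_i$ commute, so $w(\partial)=0$ for $w\in\mathfrak p$. Thus $\mathfrak p$ acts $\mathcal O$-linearly, and therefore acts on the fiber $E_0=E/\mathfrak mE$.

The $L$-module $E\otimes_{\mathcal O}E'$ is a quotient of $E\otimes_kE'$, and $\operatorname{Hom}_{\mathcal O}(E,E')$ is a submodule of $\operatorname{Hom}_k(E,E')$. Hence the usual identifications
$$(E\otimes_{\mathcal O} E')_0=E_0\otimes_k E'_0,\qquad \operatorname{Hom}_{\mathcal O}(E,E')_0=\operatorname{Hom}_k(E_0,E'_0)\tag{1.1.1}$$
respect the action of $\mathfrak p$. In particular, $E\mapsto E_0$ is a tensor functor.

**(1.1.2) Theorem** ([Ka, Theorem 4.4.3]). *The functor $E\mapsto E_0$ is an equivalence of tensor categories from $\operatorname{Bun}_\nabla(\mathfrak D_n)$ to the category of finite-dimensional representations of $\mathfrak p$.*

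We prove essential surjectivity in (1.2) and full faithfulness in (1.3).

**(1.2) Every representation occurs.** Work in the Lie algebra $\bigl(\bigoplus_i k\partial_i\bigr)\ltimes L[[x_1,\dots,x_n]]$, and put $\zeta=\sum x_iZ_i$. The image of $(\operatorname{ad}\zeta)^m$, $m\geq 1$, consists of series of order at least $m-1$ in $x$. So $\sigma=\exp(\operatorname{ad}\zeta)$ is a well-defined automorphism. Since $[\zeta,\partial_i]=-Z_i$, we have
$$\sigma(\partial_i+Z_i)=\partial_i+A_i,\qquad A_i=\sum_{m\ge1}\Bigl(\frac1{m!}-\frac1{(m+1)!}\Bigr)(\operatorname{ad}\zeta)^mZ_i.\tag{1.2.1}$$
The term with $m=0$ has cancelled, so all coefficients of $A_i$ lie in $\mathfrak p$.

The $\partial_i$ commute with each other and with the $Z_j$. Therefore $w(\partial+Z)=w$ for $w\in\mathfrak p$. Applying $\sigma$ gives
$$w(\partial+A)=\sigma(w)=w+(\text{terms of positive order in }x).\tag{1.2.2}$$

Given a representation $\rho:\mathfrak p\to\operatorname{End}(V)$, equip $E=\mathcal O\otimes_k V$ with the operators $\nabla_i=\partial_i+\rho(A_i)$. By (1.2.2), each $w\in\mathfrak p$ acts on $E_0=V$ as $\rho(w)$.

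**(1.3) Horizontal sections.** Morphisms $E\to E'$ are the horizontal sections of $\operatorname{Hom}_{\mathcal O}(E,E')$, that is, the sections killed by all $\nabla_i$. By (1.1.1), it remains to prove the following.

**(1.3.1) Lemma.** *For every $E$, evaluation at $0$ is a bijection from the horizontal sections of $E$ to the $\mathfrak p$-invariant vectors of $E_0$.*

*Proof:* Put $\theta=\sum x_i\nabla_i$. In a basis of $E$, it is the sum of $\sum x_i\partial_i$ and a matrix with entries in $\mathfrak m$. So it preserves each $\mathfrak m^dE$ and acts on $\mathfrak m^dE/\mathfrak m^{d+1}E$ as multiplication by $d$. Consequently $\theta$ is bijective on $\mathfrak mE$, and $\theta+1$ is bijective on $E$.

As $\theta E\subset\mathfrak mE$, every $v\in E_0$ has a unique lift $s\in E$ with $\theta s=0$. A horizontal section is killed by $\mathfrak p$ and by $\theta$. Hence its value at $0$ is invariant and determines it.

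Conversely, let $v$ be invariant and let $s$ be its lift. Then $\mathfrak ps\subset\mathfrak mE$. Suppose that $\mathfrak ps\subset\mathfrak m^dE$ for some $d\ge1$. Every $w\in\mathfrak p$ acts $\mathcal O$-linearly, so
$$\theta(ws)=[\theta,w]s=\sum_i x_i\,[Z_i,w]s\ \in\ \mathfrak m^{d+1}E.$$
The left side is congruent to $d\cdot ws$ modulo $\mathfrak m^{d+1}E$. Thus $\mathfrak ps\subset\mathfrak m^{d+1}E$, and by induction $\mathfrak ps=0$. Finally,
$$(\theta+1)\nabla_js=\nabla_j\theta s+\sum_ix_i\,[Z_i,Z_j]s=0.$$
Hence $\nabla_js=0$ for all $j$. This proves the lemma and Theorem 1.1.2. $\square$

**(1.4) The Taylor formula.** Let $H$ be an affine algebraic group with Lie algebra $\mathfrak h$. A connection in the trivial $H$-bundle is given by $\nabla_i=\partial_i+B_i$ with $B_i\in\mathfrak h[[x_1,\dots,x_n]]$. A gauge transformation $g\in H(\mathcal O)$ is called *restricted* if $g(0)=1$.

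**(1.4.1) Corollary.** *Sending $\nabla$ to the homomorphism $w\mapsto w(\nabla)|_{x=0}$ identifies restricted gauge classes of connections with Lie algebra homomorphisms $\rho:\mathfrak p\to\mathfrak h$.*

*Proof:* A gauge transformation $g$ conjugates $\rho$ by $g(0)$, so the map is well defined. It is surjective by (1.2.2).

If the lowest term $b$ of $\sum x_iB_i$ has degree $d$, the gauge transformation $\exp(-b/d)$ removes it. The product of these successive transformations converges. So each class contains a connection with $\sum x_iB_i=0$.

Suppose that two such connections give the same $\rho$, and embed $H$ in $GL_N$. Theorem 1.1.2 provides an isomorphism $g\in GL_N(\mathcal O)$ between them with $g(0)=1$. The equation $\theta g=0$ reads $\sum x_i\partial_ig=0$, so $g=1$. $\square$

The algebra $\mathfrak p$ is freely generated by the brackets
$$[Z_{i_1},[Z_{i_2},\dots,[Z_{i_{d-1}},Z_{i_d}]\dots]],\qquad i_1\ge\dots\ge i_{d-1}<i_d,\quad d\ge2.$$
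This follows from the Shirshov–Witt theorem and the basis of $\mathfrak p/[\mathfrak p,\mathfrak p]$ in [Re, §5.3]. As in [Ka, Corollary 4.4.5], the corresponding covariant derivatives of the curvature at $0$ can therefore be prescribed arbitrarily, and they determine the restricted gauge class.

## 2. Reminder on formal paths and stable maps

**(2.1) The formal path groupoid.** We spell out the definitions of [Ka, (7.3.1), A.4–A.6]. Let $X$ be a smooth variety. The sheaf of algebras $\mathbb D_X$ is generated by $\mathcal O_X$ and symbols $D_v$. These are left $\mathcal O_X$-linear in the vector field $v$ and satisfy $[D_v,a]=v(a)$. There is a counit $\epsilon(P)=P(1)$, and a coproduct $\Delta$ for which the $D_v$ are primitive.

By a *chart* we mean an affine open $U\subset X$ with étale coordinates $x_1,\dots,x_n$. In a chart, the words in $Z_i=D_{\partial_i}$ form a basis of $\mathbb D_X$ as a left $\mathcal O_U$-module. The length of words defines a filtration $\mathbb D_X^{\le d}$.

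The ind-scheme $\widehat\Pi_X$ is the inductive limit of the spectra of the algebras dual to the coalgebras $\mathbb D_X^{\le d}$. Thus an $R$-point, or *arrow*, is a pair $(z,g)$ with $z\in X(R)$ and $g\in z^*\mathbb D_X$ such that
$$\epsilon(g)=1,\qquad \Delta g=g\otimes g.$$
Its beginning is $z$, and its end $z'$ is given by $z'(a)=\epsilon(ga)$. It induces an isomorphism
$$z'^*\mathbb D_X\to z^*\mathbb D_X,\qquad P\mapsto gP,\tag{2.1.1}$$
and composition is $(z,g)(z',g')=(z,gg')$. In a chart this means the following.

* The element $g$ is a noncommutative *polynomial* in $R\langle Z_1,\dots,Z_n\rangle$, and (2.1.1) is left multiplication by $g$.
* The nonconstant coefficients of $g$ are nilpotent. Indeed, the equation $\Delta g=g\otimes g$ expresses their high powers through coefficients of long words.
* The end $z'$ is the unique point infinitesimally close to $z$ with coordinates $z_i+g_i$, where $g_i$ is the coefficient of $Z_i$.

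We compose from left to right, whereas [Ka] calls $z$ the target. Exchanging the two marked points below passes from one convention to the other.

**(2.2) Kontsevich spaces.** Let $X$ be projective. Then $M_\beta=\overline M_{0,2}(X,\beta)$ is a proper Deligne–Mumford stack [BM]. Its $S$-points are stable maps $(C,x,y,f)$ of genus $0$ and class $\beta$, with projection $\pi:C\to S$. Their beginning and end are $fx$ and $fy$. Gluing the second marked point of one curve to the first marked point of another defines a composition
$$M_\beta\times_XM_{\beta'}\to M_{\beta+\beta'}.$$

For reduced $S$, let $C^0\subset C$ be the smallest closed, fiberwise connected subcurve containing both sections. The family is *contracting* if $f|_{C^0}$ factors through $S$. The substack $\widehat M_\beta\subset M_\beta$ consists of the families whose restriction to $S_{\rm red}$ is contracting.

The assertion of [Ka, Theorem 7.3.5] is that there are morphisms $\widehat M_\beta\to\widehat\Pi_X$ preserving beginnings, ends and composition.

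## 3. A counterexample

**(3.1) Statement.** Let $X=\mathbb P^1\times\mathbb P^1$. Let $\beta_1,\beta_2$ be the classes of the horizontal and vertical rulings, and put $\beta=\beta_1+\beta_2$.

**(3.1.1) Theorem.** *There are no morphisms $u_1,u_2,u$ from $\widehat M_{\beta_1},\widehat M_{\beta_2},\widehat M_\beta$ to $\widehat\Pi_X$ that preserve beginnings, ends and composition.*

Suppose that they exist. We show in (3.2) that $u$ takes the same value on the two ways around an infinitesimal rectangle. In (3.3) we show that this is impossible.

First observe that, in these three classes, *a family lies in $\widehat M$ as soon as $fx=fy$ on $S_{\rm red}$.* Indeed, on a geometric fiber each coordinate of $f$ is a map of degree at most $1$ from a tree of lines to $\mathbb P^1$, so it has connected fibers. In a tree of lines, an intersection of connected closed subsets is connected. Hence $f$ has connected fibers. Over $S_{\rm red}$, the closed set $\{f=fx\pi\}$ is therefore fiberwise connected. It contains both sections, so it contains $C^0$.

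We use the chart $U=\mathbb A^2$, with basis vectors $e_1,e_2$. Let $\ell_i(p,h)$ be the stable map onto the ruling of class $\beta_i$ through $p\in U$, with beginning $p$ and end $p+he_i$. It is defined over $\operatorname{Spec}k[p_1,p_2,h]$: take the family of rulings and blow up the intersection of the two sections. Its pullback to any ring in which $h$ is nilpotent lies in $\widehat M_{\beta_i}$.

**(3.2) The two ways around a rectangle.** Identify $Y=\operatorname{Spec}k[p_1,p_2,h_1,h_2]$ with $U\times U$ by $(p,h)\mapsto(p,p+h)$. Let $N\to Y$ be the part of $M_\beta$ with both endpoints in $U$. Stable maps of class $\beta$ have no nontrivial automorphisms, so $N$ is an algebraic space, proper over $Y$. It has two sections
$$\gamma=\ell_1(p,h_1)\,\ell_2(p+h_1e_1,h_2),\qquad \gamma'=\ell_2(p,h_2)\,\ell_1(p+h_2e_2,h_1).$$

**(3.2.1) Lemma.** *We have $\gamma^*\phi=\gamma'^*\phi$ for every $\phi\in\Gamma(N,\mathcal O)$.*

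*Proof:* Over $Y^\circ=\{h_1h_2\ne0\}$, consider the pencil
$$\lambda\,(x_2-p_2)(x_1-p_1-h_1)=\mu\,(x_1-p_1)(x_2-p_2-h_2),\qquad (\lambda:\mu)\in\mathbb P^1.$$
Each member is a curve of class $\beta$ in $X$, so it is either a smooth rational curve or a union of two transversal rulings. It passes through $p$ and $p+h$ and is smooth at both points. We obtain a morphism $Y^\circ\times\mathbb P^1\to N$, equal to $\gamma$ at $\mu=0$ and to $\gamma'$ at $\lambda=0$.

Regular functions are constant along $\mathbb P^1$. So the equality holds on $Y^\circ$, and hence on $Y$. $\square$

Let $I=(h_1,h_2)$, and let $Y_r\subset Y$ and $N_r\subset N$ be cut out by $I^r$. By (3.1), $u$ is defined on every $N_r$. The coefficient in $u$ of a fixed word in $Z_1,Z_2$ is thus a compatible system of functions $\phi_r\in\Gamma(N_r,\mathcal O)$.

The theorem on formal functions [Kn, Ch. V, §3], applied to the proper morphism $N\to Y$, says that
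$$\varprojlim_r\ \Gamma(N,\mathcal O)/I^r\Gamma(N,\mathcal O)\ \xrightarrow{\ \sim\ }\ \varprojlim_r\ \Gamma(N_r,\mathcal O).$$
So each $\phi_r$ extends to a function on $N$. Lemma 3.2.1 now gives
$$u(\gamma|_{Y_r})=u(\gamma'|_{Y_r})\quad\text{for all } r.\tag{3.2.2}$$

**(3.3) Proof of Theorem 3.1.1.** Over $k[p_1,p_2,h]/(h^2)$ we have, by (2.1),
$$u_i(\ell_i(p,h))=(p,\ 1+hP_i(p)),\qquad P_i\in k[p_1,p_2]\langle Z_1,Z_2\rangle.$$
The element $P_i$ is primitive, so it is a Lie polynomial by Friedrichs' criterion [Re, Theorem 1.4]. Since $u_i$ preserves ends, the linear part of $P_i$ is $Z_i$.

Restrict (3.2.2), with $r=3$, to the subscheme $h_1^2=h_2^2=0$, and write $\partial_i=\partial/\partial p_i$. Compatibility with composition gives
$$(1+h_1P_1)(1+h_2P_2+h_1h_2\,\partial_1P_2)=(1+h_2P_2)(1+h_1P_1+h_1h_2\,\partial_2P_1).$$
Comparing coefficients of $h_1h_2$, we get
$$[P_1,P_2]=\partial_2P_1-\partial_1P_2.\tag{3.3.1}$$

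Work in the free Lie algebra over $K=k(p_1,p_2)$. The elements $P_1,P_2$ are linearly independent, because their linear parts are. By symmetry, assume $d=\deg P_1\ge\deg P_2$. Choose $c\in K$ so that the top homogeneous component of $P_2-cP_1$ is not proportional to that of $P_1$. One can take $c=0$ unless the two top components are proportional, in which case one cancels them.

Linearly independent elements of a free Lie algebra do not commute, because every subalgebra is free [Re, Theorem 2.5]. Hence $[P_1,P_2]=[P_1,P_2-cP_1]$ has degree greater than $d$. The right side of (3.3.1) has degree at most $d$. This is a contradiction. $\square$

**(3.3.2) Remark.** The proof in [Ka] fails at its Lemma 7.4.2, which asserts that every connection has a fundamental solution on the formal neighborhood of $C^0$.

Let $v$ be a coordinate on $\mathbb P^1$. Blow up $\mathbb P^1\times\operatorname{Spec}k[t]$ at the points $v=0,1$ of the fiber $t=0$, and put
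$$f=\Bigl(\frac tv,\ \frac t{v-1}\Bigr),\qquad x=\infty,\quad y=2.$$
Modulo $t^3$ this is a point of $\widehat M_\beta$. For the connection $d-x_1dx_2$, a fundamental solution $1+t\Phi_1+t^2\Phi_2$ would satisfy
$$d\Phi_2=-\frac{dv}{v(v-1)^2}$$
on $\mathbb P^1\setminus\{0,1\}$. This form has a nonzero residue at $0$, so there is no solution. The induction in [Ka, (7.4.4)] overlooks the Kähler forms supported at the nodes.

## 4. Marked stable maps and formal paths

**(4.1) The corrected statement.** Let $X$ be any smooth projective variety. Remark 3.3.2 suggests allowing simple poles at the tails. To give this a meaning over a nonreduced base, we specify the positions of the poles.

**(4.1.1) Definition.** *A marking of $(C,x,y,f)\in\widehat M_\beta(S)$ consists of:*

1. *a flat proper family $T\to S$ of connected nodal curves of genus $0$;*
2. *a closed subscheme $\Sigma$ of its smooth locus, finite and étale over $S$;*
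3. *an open embedding of $W=T\setminus\Sigma$ into $C$ over $S$, such that $W$ contains $x$ and $y$, and $f$ is constant on each geometric fiber of $W$.*

Marked families can be pulled back. They can also be composed, by gluing the curves $T$ in the same way as the curves $C$.

**(4.1.2) Example.** Let $S$ be the spectrum of an Artin local ring with algebraically closed residue field. Then *every* point of $\widehat M_\beta(S)$ admits a marking.

Indeed, the closed fiber consists of a contracted chain of lines joining $x$ to $y$, with trees attached to it, which we call *tails*. By stability, every line of the chain meets a tail. Choose a section $a_j$ through a smooth point of each tail. Let $C\to T$ be the stabilization of the pointed curve $(C;x,y,a_1,\dots,a_m)$, see [Ma, §V.1.7]. It contracts each tail to its marked point and is an isomorphism elsewhere. Take for $\Sigma$ the union of the images of the $a_j$.

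**(4.1.3) Theorem.** *(a) To each marked point of $\widehat M_\beta(S)$ one can assign an arrow in $\widehat\Pi_X(S)$ from $fx$ to $fy$, compatibly with base change and composition.*

*(b) Suppose that, in a chart, all iterated integrals $\int_x df_{i_1}\cdots df_{i_q}$ exist as regular functions on $W$. Then this arrow is the Chen series*
$$\sum\Bigl(\int_x^y df_{i_1}\cdots df_{i_q}\Bigr)Z_{i_1}\cdots Z_{i_q}.$$

**(4.2) Removing higher poles.** Working étale locally, assume that $S=\operatorname{Spec}R$ and that $\Sigma$ is a disjoint union of sections with local parameters $t_j$. Put
$$F=\{b\in\Gamma(W,\mathcal O):\ b(x)=0\},\qquad \Omega=\Gamma(W,\Omega^1_{W/S}).$$
We have $H^0(T,\mathcal O)=R$ and $H^1(T,\mathcal O)=0$. Taking polar parts along $\Sigma$ therefore gives
$$F\simeq\bigoplus_j t_j^{-1}R[t_j^{-1}].\tag{4.2.1}$$

Call a form *logarithmic* if it has at most simple poles along $\Sigma$. By (4.2.1) and the assumption on the characteristic, for each $\omega\in\Omega$ there is a unique $J\omega\in F$ such that $\omega-dJ\omega$ is logarithmic. The map $J$ is $R$-linear, $Jd$ is the identity of $F$, and $\operatorname{Ker}J$ consists of the logarithmic forms.

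**(4.2.2) Lemma.** *Let $I\subset R$ be a nilpotent ideal, $\Lambda$ an associative unital $k$-algebra, and $\xi\in I\Omega\otimes_k\Lambda$. There is a unique $G\in1+IF\otimes_k\Lambda$ such that the form*
$$\xi^G=G\xi G^{-1}-dG\cdot G^{-1}$$
*is logarithmic.*

*Proof:* Since $J(dG)=G-1$, the condition $J(\xi^G)=0$ can be written as
$$G=1+J\bigl(G\xi G^{-1}+dG\cdot(1-G^{-1})\bigr).$$
The right side defines a map from $1+IF\otimes\Lambda$ to itself. If two arguments agree modulo $I^r$, their images agree modulo $I^{r+1}$. As $I$ is nilpotent, this map has exactly one fixed point. $\square$

**(4.3) Proof of Theorem 4.1.3.** Localizing further, assume that $z=fx$ lands in a chart. Then so does $f|_W$.

*Construction.* The functions $f_i-z_i\in F$ vanish on all geometric fibers. Their coefficients in (4.2.1) are therefore nilpotent. There are finitely many, so they generate a nilpotent ideal $I$. Apply Lemma 4.2.2 with
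$$\Lambda=k\langle Z_1,\dots,Z_n\rangle,\qquad \xi=\sum df_i\,Z_i.$$
We obtain a polynomial $G$ with coefficients in $\Gamma(W,\mathcal O)$.

Both $\Delta G$ and $G\otimes G$ solve the problem of the lemma for $\Lambda\otimes\Lambda$ and the form $\xi\otimes1+1\otimes\xi$. Hence $\Delta G=G\otimes G$. Modulo words of length $\ge2$, the solution is $1+\sum(f_i-z_i)Z_i$. By (2.1), $G$ is thus an arrow in $\widehat\Pi_X(W)$ from $z\pi$ to $f$. We assign to the marked family the arrow $G(y)$, which goes from $fx$ to $fy$.

*Independence of choices.* The sheaf $\mathbb D_X$ has the connection $\nabla_vP=D_vP$. Its pullback to $W$, relative to $S$, is $d+\xi$ in our chart. Any arrow $G'$ from $z\pi$ to $f$ transports it, by (2.1.1), to the connection $d+\xi^{G'}$ on $\pi^*z^*\mathbb D_X$. The latter sheaf is pulled back from $S$, so it extends canonically to $T$.

We claim that $G$ is the only such arrow that is trivial at $x$ and gives a connection with at most simple poles along $\Sigma$. Indeed, if $G'$ is another, the finitely many coefficients of $G'-1$ are nilpotent elements of $F$. They vanish on geometric fibers, so they lie in $IF$ after we enlarge the nilpotent ideal $I$. Lemma 4.2.2 then gives $G'=G$.

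This characterization mentions neither the chart nor the parameters $t_j$, and it is preserved by base change. Hence the locally defined arrows $G(y)$ glue over any $S$ and commute with base change.

*Composition.* Let $G_1,G_2$ correspond to two composable marked families, with forms $\xi_1,\xi_2$. Put $g=G_1(y_1)$. The function equal to $G_1$ on $W_1$ and to $gG_2$ on $W_2$ is well defined on the glued curve, and it is trivial at the first marked point. The transformed form is $\xi_1^{G_1}$ on $W_1$ and $g\,\xi_2^{G_2}g^{-1}$ on $W_2$, so it is logarithmic. By uniqueness, this function is the $G$ of the composite family. Its value at the last marked point is $G_1(y_1)G_2(y_2)$. This proves (a).

*The Chen series.* Under the hypothesis of (b), put $e_\emptyset=1$. For each nonempty word $\alpha$, let $e_\alpha\in F$ be the corresponding iterated integral, so that $de_{\alpha i}=e_\alpha\,df_i$. Then $e_{\alpha i}=J(e_\alpha\,df_i)$, and by induction $e_\alpha\in I^{|\alpha|}F$. Hence $E=\sum e_\alpha Z_\alpha$ is a polynomial in $1+IF\otimes\Lambda$. It satisfies $dE=E\xi$, that is, $\xi^E=0$. By Lemma 4.2.2, $E=G$. $\square$

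## References

[BM] K. Behrend, Yu. Manin, *Stacks of stable maps and Gromov–Witten invariants*, Duke Math. J. **85** (1996), 1–60.

[Bu] D. Butter, *N=1 conformal superspace in four dimensions*, arXiv:0906.4399.

[C] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. **83** (1977), 831–879.

[De] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, in: Galois Groups over $\mathbb Q$, MSRI Publ. **16**, Springer, 1989, 79–297.

[FG] C. Fefferman, C. R. Graham, *The ambient metric*, arXiv:0710.0919.

[Ka] M. Kapranov, *Free Lie algebroids and the space of paths*, arXiv:math/0702584.

[Kn] D. Knutson, *Algebraic Spaces*, Lecture Notes in Math. **203**, Springer, 1971.

[Ma] Yu. I. Manin, *Frobenius Manifolds, Quantum Cohomology, and Moduli Spaces*, Amer. Math. Soc., 1999.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford Univ. Press, 1993.

[Sh] M. A. Shifman, *Wilson loop in vacuum fields*, Nucl. Phys. B **173** (1980), 13–31.

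[Xa] P. D. Xavier, *Towards a dual formulation of quantum gravity via metric-curvature bijections*, arXiv:2309.09391.
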